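\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{question}[subsection]{Question}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\VV}{\mathcal V}
\newcommand{\Pui}{\mathcal P}
\newcommand{\mumu}{\boldsymbol{\mu}}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}

\def\ge{\geqslant}
\def\le{\leqslant}

\title{On finite fundamental groups of special projective manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

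\begin{abstract}
We show that every finite metabelian nilpotent group is the fundamental group of a special projective manifold whose dimension depends only on the number of generators and the nilpotency class. In particular, the index in Campana's abelianity conjecture cannot be bounded in terms of the dimension, even for finite fundamental groups.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Finite groups attached to Fano varieties and their relatives are abelian up to an index that depends only on the dimension. This holds both for groups of symmetries and for fundamental groups.

\begin{theorem}[{\cite[Theorem~1.8]{PS}, \cite{Birkar}}]
\label{theorem:PS}
For every $n$ there is a constant $J(n)$ such that any finite group of birational selfmaps of a rationally connected complex variety of dimension $n$ has a normal abelian subgroup of index at most $J(n)$.
\end{theorem}

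\begin{theorem}[{\cite{Braun}, \cite{BFMS}}]
\label{theorem:Braun}
The fundamental group of the smooth locus of a complex klt Fano variety is finite, and has an abelian subgroup of index bounded in terms of the dimension.
\end{theorem}

F.\,Campana introduced a larger class of varieties, which contains all rationally connected manifolds and all manifolds of Kodaira dimension zero. In this paper a \emph{manifold} is a smooth irreducible complex projective variety.

\begin{definition}[{see \cite{Campana}}]
A manifold $X$ is \emph{special} if for every $q\ge 1$ and every line bundle $L$ with a non-zero morphism $L\to\Omega^q_X$, the Iitaka dimension $\kappa(L)$ is less than $q$.
\end{definition}

The next statement is the abelianity conjecture of \cite{Campana}. It was established for threefolds in \cite{CC}, and a proof in all dimensions is given in the recent preprint~\cite{OpenAI}. We will not use it.

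\begin{theorem}[{\cite{OpenAI}}]
\label{theorem:abelianity}
The fundamental group of a special manifold has an abelian subgroup of finite index.
\end{theorem}

Here the index depends on the manifold, so that Theorem~\ref{theorem:abelianity} says nothing about finite groups. Effective versions of the abelianity conjecture and of its quasi-projective analog were proposed in \cite{GLM} for log canonical Fano and Calabi--Yau pairs, and the following result was obtained there.

\begin{theorem}[{\cite[Theorem~A]{GLM}}]
\label{theorem:GLM}
The orbifold fundamental group of a log canonical Calabi--Yau pair of dimension $2$ has a normal subgroup of index at most $7200$ which is nilpotent of class at most $2$.
\end{theorem}

Class $2$ is needed in Theorem~\ref{theorem:GLM} because of $\CC^*$-bundles over elliptic curves, see \cite{GLM} and \cite{CDY}. The same bundles give birational actions of finite Heisenberg groups on a ruled surface, see \cite{Zarhin}. All these examples come from an abelian variety, and their fundamental groups are infinite. Class $2$ is also the bound, up to an unspecified finite index, for fundamental groups of special quasi-projective varieties; see \cite{CDHP} for linear quotients and \cite{JL} for the general case. Thus one is led to the following question.

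\begin{question}
\label{question:main}
Can the index in Theorem~\ref{theorem:abelianity} be bounded in terms of the dimension? If not, is there such a bound for finite fundamental groups, as in Theorem~\ref{theorem:Braun}, or a bound for the index of a nilpotent subgroup of class at most $2$, as in Theorem~\ref{theorem:GLM}?
\end{question}

We answer all parts of Question~\ref{question:main} in the negative. Our main result is the following realization theorem.

\begin{theorem}
\label{theorem:main}
For all positive integers $r$, $c$, and $j$ there is an integer $n=n(r,c,j)$ with the following property. Let $G$ be a finite group having a subgroup of index at most $j$ which is metabelian, nilpotent of class at most $c$, and generated by $r$ elements. Then $G$ is the fundamental group of a special manifold of dimension $n$.
\end{theorem}

For the basic examples the dimension is explicit.

\begin{theorem}
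\label{theorem:explicit}
Let $c\ge 2$, let $p\ge c$ be a prime, and let
$$
G=(\ZZ/p\ZZ)^c\rtimes\ZZ/p\ZZ,
$$
where a generator of $\ZZ/p\ZZ$ acts by a single unipotent Jordan block. The following assertions hold.
\begin{itemize}
\item[(i)] The group $G$ acts faithfully on a simply connected special manifold of dimension $2c$.
\item[(ii)] The group $G$ is the fundamental group of a special manifold of dimension $2c(2c+1)$.
\end{itemize}
\end{theorem}

The group in Theorem~\ref{theorem:explicit} has class exactly $c$, and its proper subgroups have index at least $p$. Letting $p$ grow, we see that no bound on the index of an abelian subgroup exists for finite fundamental groups of special manifolds of dimension $20$, and that one cannot repair this in all dimensions by allowing nilpotent subgroups of some fixed class. Also, Theorem~\ref{theorem:PS} does not extend to simply connected special fourfolds.

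We build the group by successive central extensions. Suppose that $G$ acts on a simply connected special manifold $Y$. The obstruction to making a central extension of $G$ by a cyclic group act on $Y\times\PP^1$ is a class in the Brauer group of the field $\CC(Y)^G$. For the groups we start with, this class is a symbol. Over a field containing $\CC$, every symbol is split by some curve of genus one by \cite{AA}. However, a genus one fibration over $Y$ need not be special or simply connected. We show that the splitting curve can be chosen so that it is not isotrivial and has no multiple fibers over any prescribed model of the base, even along the divisors where the symbol is ramified. Such a fibration preserves both properties. The same local control ensures that every element of the group keeps a fixed point, which allows us to pass to quotient groups and to reach all metabelian nilpotent groups. At the end we make the action free using the same curves of genus one.

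Pulling back an elliptic surface with one multiple fiber along a rational function is a construction of \cite{BT}, where it serves to produce manifolds that are not special. A special manifold whose fundamental group surjects onto that of a given special orbifold was constructed in \cite{OpenAI-root} in a particular four-dimensional setting; our last step has a similar purpose.

Section~\ref{section:preliminaries} contains general facts on special manifolds and fixed points. We construct the splitting curves in Section~\ref{section:curves} and study the corresponding fibrations in Section~\ref{section:fibrations}. In Section~\ref{section:symbols} we remove the multiple fibers. Central extensions are treated in Section~\ref{section:extensions}, metabelian groups in Section~\ref{section:metabelian}, and free actions in Section~\ref{section:free}. Theorems~\ref{theorem:main} and~\ref{theorem:explicit} are deduced in Section~\ref{section:proof}.

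We use the following conventions. All fields contain $\CC$, all their homomorphisms are $\CC$-linear, and all valuations are trivial on $\CC$. We write $\mumu_m\subset\CC^*$ for the group of $m$-th roots of unity. By $\Pui=\bigcup_e\CC((t^{1/e}))$ we denote the field of Puiseux series, by $\ord$ the order in $t$, and by $\tau$ the automorphism $t^{1/e}\mapsto \exp(2\pi i/e)\,t^{1/e}$ of $\Pui$. The fixed field of $\tau$ is $\CC((t))$. It has infinite transcendence degree over $\CC$.

\section{Preliminaries}
\label{section:preliminaries}

In this section we gather the facts about special manifolds, fundamental groups, and fixed points that will be needed below. Recall that the fundamental group of a manifold is a birational invariant. By equivariant resolution of singularities, a finite group of automorphisms of $\CC(Y)$ acts regularly on some manifold birational to $Y$.

\begin{lemma}
\label{lemma:basic}
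The following assertions hold.
\begin{itemize}
\item[(i)] If $X\dashrightarrow Y$ is a dominant map of manifolds and $X$ is special, then $Y$ is special. In particular, being special is a birational property.
\item[(ii)] A product of simply connected special manifolds is special.
\end{itemize}
\end{lemma}

\begin{proof}
The map in (i) is defined outside a subset of codimension $2$. Hence a line bundle on $Y$, its morphism to $\Omega^q_Y$, and the sections of its powers can be pulled back to $X$. This gives (i).

Let $Y_1$ and $Y_2$ be simply connected and special. Any line bundle $L$ on $Y_1\times Y_2$ has the form $L_1\boxtimes L_2$. By the K\"unneth formula, a non-zero morphism $L\to\Omega^q_{Y_1\times Y_2}$ with $q\ge 1$ gives non-zero morphisms $L_i\to\Omega^{q_i}_{Y_i}$ with $q_1+q_2=q$. One has $\kappa(L_i)\le q_i$, with strict inequality if $q_i>0$. Hence $\kappa(L)=\kappa(L_1)+\kappa(L_2)<q$.
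\end{proof}

We say that a field is \emph{good} if it is the function field of a simply connected special manifold of positive dimension. Since $\PP^1$ is special, a purely transcendental extension $R(z)$ of a good field $R$ is good.

A surjective morphism of manifolds $f\colon Z\to Y$ has \emph{no multiple fibers} if for every prime divisor $D\subset Y$ the divisor $f^*D$ has a component of multiplicity one that dominates $D$. Note that $f$ is smooth at the generic point of such a component. The next lemma is a particular case of results of \cite{Campana}. We include a proof, based on the argument of \cite{Bogomolov}.

\begin{lemma}
\label{lemma:special-fibration}
Let $f\colon Z\to Y$ be a surjective morphism of manifolds with no multiple fibers, whose general fiber is an abelian variety. If $Y$ is special, then so is $Z$.
\end{lemma}

\begin{proof}
Suppose that $L\subset\Omega^q_Z$ is an invertible subsheaf with $\kappa(L)\ge q\ge 1$. Choose sections $s_0,\ldots,s_q$ of some power $L^{\otimes N}$ such that the functions $t_i=s_i/s_0$, $1\le i\le q$, are algebraically independent.

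Let $F$ be a general fiber of $f$. The bundle $\Omega^q_Z|_F$ has a filtration with quotients $\OO_F$. Hence there is a non-zero morphism $L|_F\to\OO_F$, and $h^0(F,L^{\otimes N}|_F)\le 1$. Thus the functions $t_i$ are constant on $F$, that is, $t_i\in\CC(Y)$.

On a suitable manifold generically finite over $Z$, the $N$-th roots of the sections $s_i$ give holomorphic $q$-forms $\omega_i$ with $\omega_i=t_i^{1/N}\omega_0$. These forms are closed, so that $dt_i\wedge\omega_0=0$ for $1\le i\le q$. Therefore $L$ is generically spanned by $f^*\eta$, where $\eta=dt_1\wedge\ldots\wedge dt_q$. Write $s_i=g_i\cdot (f^*\eta)^{\otimes N}$. The form $f^*\eta$ is regular and has no zeros along $F$, so that $g_i$ is regular along $F$. Hence $g_i\in\CC(Y)$.

Let $L'\subset\Omega^q_Y$ be the saturated invertible subsheaf generically spanned by $\eta$. The rational sections $g_i\eta^{\otimes N}$ of $L'^{\otimes N}$ pull back to regular tensors on $Z$. Since $f$ is smooth at some point over the generic point of every prime divisor of $Y$, these sections have no poles. Thus $\kappa(L')\ge q$, which is a contradiction.
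\end{proof}

We will use three known results on fundamental groups.

\begin{theorem}
\label{theorem:pi1}
The following assertions hold.
\begin{itemize}
\item[(i)] Let $f\colon Z\to Y$ be a surjective morphism of manifolds with no multiple fibers and with a connected general fiber $F$. Then the sequence $\pi_1(F)\to\pi_1(Z)\to\pi_1(Y)\to 1$ is exact.
\item[(ii)] Let $S\to B$ be a smooth projective elliptic surface with a section and with non-constant $j$-invariant. Then $\pi_1(S)\to\pi_1(B)$ is an isomorphism.
\item[(iii)] Let $N$ be a finite group acting on a simply connected manifold $Y$. If $N$ is generated by elements having fixed points, then any manifold birational to $Y/N$ is simply connected.
\end{itemize}
\end{theorem}

\begin{proof}
Assertion (i) is \cite[Lemma~1.5]{Nori}, and (ii) is contained in \cite[Chapter~II, Theorem~2.3]{FM}. In (iii), the quotient $Y/N$ is simply connected by \cite{Armstrong}, and resolving quotient singularities does not change the fundamental group by \cite[Theorem~7.8]{Kollar}.
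\end{proof}

It is convenient to describe fixed points in terms of function fields. Let $\sigma$ be an automorphism of finite order of a finitely generated field extension $R$ of $\CC$. A \emph{$\sigma$-arc} is an embedding $\iota\colon R\to\Pui$ such that $\iota\circ\sigma=\tau\circ\iota$. It maps all $\sigma$-invariant elements to $\CC((t))$.

\begin{lemma}
\label{lemma:arc}
An automorphism $\sigma$ of finite order of a manifold $Y$ has a fixed point if and only if $\CC(Y)$ has a $\sigma$-arc.
\end{lemma}

\begin{proof}
Since $Y$ is projective, a $\sigma$-arc extends to an equivariant morphism $\Spec\CC[[t^{1/e}]]\to Y$ for some $e$. The image of the closed point is fixed by~$\sigma$. We will call it the \emph{center} of the arc.

Conversely, let $y$ be a fixed point, and let $e$ be the order of $\sigma$. Choose local parameters $z_k\in\OO_{Y,y}$ with $\sigma(z_k)=\exp(2\pi i a_k/e)z_k$, where the $a_k$ are positive integers. Choose series $f_k\in\CC[[t]]$ algebraically independent over $\CC(t)$. The substitution $z_k\mapsto t^{a_k/e}f_k$ defines an equivariant homomorphism $\OO_{Y,y}\to\Pui$. Its image has transcendence degree $\dim Y$, so it is injective and extends to $\CC(Y)$.
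\end{proof}

\section{Curves of genus one}
\label{section:curves}

In this section we construct a curve of genus one that splits symbols, and determine when it has points over fields of Laurent series.

Let $m$ be a positive integer. For a field $K$ and $x,y\in K^*$, denote by $(x,y)_m\in\Br(K)$ the class of the symbol algebra of degree $m$, defined using the root of unity $\exp(2\pi i/m)$. We recall its standard properties, see \cite{GS}. The symbol is bimultiplicative, skew-symmetric, and killed by $m$. One has $(x,1-x)_m=0$ for $x\neq 1$, and $(x,x)_m=(x,-1)_m=0$, because $-1$ is an $m$-th power. If $\nu$ is a discrete valuation and $\nu(x)=0$, then the residue of $(x,y)_m$ at $\nu$ is the class of $\bar x^{\pm\nu(y)}$ modulo $m$-th powers in the residue field. Every class in $\Br(K)$ split by a cyclic extension of degree $m$ has the form $(x,y)_m$.

Set
$$
W(x,y)=x+y+\frac{1}{xy}.
$$

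\begin{proposition}
\label{proposition:curve}
There is a smooth projective geometrically irreducible curve $T_m$ of genus one over $\CC(\lambda)$, with non-constant $j$-invariant, that has the following properties. For a field $K$ and $w\in K\setminus\CC$, denote by $T_m(w)$ the base change of $T_m$ along the embedding $\lambda\mapsto w$.
\begin{itemize}
\item[(i)] Let $x,y\in K^*$, and suppose that $w=W(x,y)$ is not in $\CC$. If $T_m(w)$ has a $K$-point, then $(x,y)_m=0$ in $\Br(K)$.
\item[(ii)] Let $k$ be an algebraically closed field, and let $w\in k((t))\setminus\CC$. Then $T_m(w)$ has a $k((t))$-point if and only if $\ord(w)$ is non-negative or divisible by $m$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $E$ be the plane cubic over $\CC(\lambda)$ given by
$$
uv(u+v)+z^3=\lambda uvz.
$$
In the chart $z=1$ this is the curve $W(u,v)=\lambda$ in the two-dimensional torus. Every member of the pencil is smooth along the line $z=0$, and $W$ has three critical points, which are non-degenerate and have distinct critical values. Thus $E$ is smooth, and the member $\lambda=3$ is an irreducible nodal cubic. Hence the $j$-invariant of $E$ is not constant. We take $O=(1:0:0)$ as the origin of $E$. The function field of $E$ is $\CC(u,v)$. Let $\mathcal E\to\PP^1$ be a smooth projective surface with generic fiber $E$, and let $\mathcal E^\circ$ be the complement of the fiber $\lambda=\infty$.

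We claim that the class
$$
\alpha=(u,v)_m=\Big(v,\frac1{uv}\Big)_m=\Big(\frac1{uv},u\Big)_m
$$
belongs to $\Br(\mathcal E^\circ)$. By purity, it is enough to check that it has trivial residue at the valuation $\nu$ of any prime divisor of $\mathcal E^\circ$. One has $\nu(W(u,v))\ge 0$. If $u$ and $v$ are units at $\nu$, there is nothing to check. Otherwise the minimum of the three numbers $\nu(u)$, $\nu(v)$, $\nu(1/uv)$, whose sum is zero, is negative and must be attained twice. By symmetry we may assume that $\nu(u)=\nu(v)<0$. Then $u/v$ is a unit which reduces to $-1$, and $\alpha=(u/v,v)_m$ has trivial residue. This proves the claim.

For every field $K\supset\CC(\lambda)$, the Hochschild--Serre spectral sequence gives an exact sequence
\begin{equation}
\label{eq:Br}
0\to\Br(K)\to\Br(E_K)\to H^1(K,E)\to 0,
\end{equation}
which is functorial in $K$ and is split by evaluation at $O$. Let $T_m$ be the $E$-torsor over $\CC(\lambda)$ defined by the image of $\alpha$. Its class is killed by $m$. By Tsen's theorem, $\alpha(O)=0$. Therefore $\alpha$ vanishes in $\Br(E_K)$ if and only if $T_m$ has a $K$-point. In the situation of (i), the pair $(x,y)$ is a $K$-point of $E$, and the value of $\alpha$ at this point is $(x,y)_m$. This proves (i).

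Let $a\in\CC$. The base change of $\mathcal E$ to $\CC[[\lambda-a]]$ is a regular proper flat curve over a complete discrete valuation ring with algebraically closed residue field. Its Brauer group is isomorphic to that of the closed fiber by \cite[Th\'eor\`eme~3.1]{Grothendieck}, and so is trivial. Hence $T_m$ has a point over $\CC((\lambda-a))$.

Now consider $T_m$ over the field $\CC((\lambda^{-1}))$, whose Brauer group is trivial. Since the class of $T_m$ is killed by $m$, this curve has a rational divisor class of degree $m$, and hence a divisor of degree $m$. Let $e$ be the least positive degree of a divisor on it, so that $e$ divides $m$. By the Riemann--Roch theorem there is an effective divisor of degree $e$, which must be a closed point. Its residue field is $\CC((\lambda^{-1/e}))$. Thus $T_m$ has a point over $\CC((\lambda^{-1/m}))$.

Let us prove (ii). If $\ord(w)\ge 0$ and the constant term $a$ of $w$ lies in $\CC$, then the embedding $\lambda\mapsto w$ extends to $\CC((\lambda-a))$. If $\ord(w)$ is negative and divisible by $m$, then it extends to $\CC((\lambda^{-1/m}))$. If $\ord(w)\ge 0$ and $a\notin\CC$, then $\CC(w)\subset k[[t]]$, so that $T_m(w)$ has good reduction and Hensel's lemma applies. In all three cases $T_m(w)$ has a $k((t))$-point.

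Conversely, suppose that $T_m(w)$ has a $k((t))$-point and $\ord(w)=-e<0$. Let $y$ be a variable. By Hensel's lemma, the equation
$$
x^2+(y-w)x+y^{-1}=0
$$
has a solution $x\in k(y)((t))$ of order $-e$. Then $W(x,y)=w$, so that $(x,y)_m=0$ by (i). Taking the residue, we see that $y^e$ is an $m$-th power in $k(y)$. Hence $m$ divides $e$.
\end{proof}

\section{Fibrations}
\label{section:fibrations}

In this section we check that the curves $T_m(w)$ can be used to produce new good fields.

\begin{proposition}
\label{proposition:fibration}
Let $Y$ be a simply connected special manifold. Let $w_1,\ldots,w_s$ be non-constant rational functions on $Y$ such that the orders of all their poles are divisible by $m$. Then the function field of the $\CC(Y)$-variety
$$
P=T_m(w_1)\times\ldots\times T_m(w_s)
$$
is good.
\end{proposition}

\begin{proof}
Extend the curves $T_m(w_i)$ to smooth projective families over a dense open subset $U\subset Y$. Choose a morphism of manifolds $f\colon Z\to Y$ which coincides over $U$ with the fiber product of these families.

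Let $D\subset Y$ be a prime divisor, and let $k$ be an algebraic closure of $\CC(D)$. Completion along $D$ gives an embedding $\CC(Y)\subset k((t))$, where $t$ is a local equation of $D$. By Proposition~\ref{proposition:curve}(ii), the variety $P$ has a $k((t))$-point. It extends to a morphism $\Spec k[[t]]\to Z$ over $Y$, along which $f^*D$ has order one. Hence the image of the closed point lies on a component of $f^*D$ of multiplicity one. This point is mapped to the generic point of $D$, so the component dominates $D$. Thus $f$ has no multiple fibers, and $Z$ is special by Lemma~\ref{lemma:special-fibration}.

Choose a smooth projective curve $B$ with a morphism to $Y$ whose image meets $U$, such that all the $w_i$ give non-constant functions on $B$. Replacing $B$ by a finite cover, we may assume that each of our $s$ families has a point over $\CC(B)$. We obtain elliptic surfaces $S_i\to B$ with sections and with non-constant $j$-invariants. The sections of the other surfaces define a rational map $S_i\dashrightarrow Z$, which embeds a general fiber $F_i$ of $S_i$ as the $i$-th factor of a fiber $F=F_1\times\ldots\times F_s$ of $f$. After blowing up $S_i$ we may assume that this map is a morphism. By Theorem~\ref{theorem:pi1}(ii), the group $\pi_1(F_i)$ has trivial image in $\pi_1(S_i)$, and hence in $\pi_1(Z)$. Therefore $\pi_1(F)$ has trivial image in $\pi_1(Z)$, and $Z$ is simply connected by Theorem~\ref{theorem:pi1}(i).
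\end{proof}

\section{Symbols}
\label{section:symbols}

In this section we find a presentation of a given symbol for which the orders of all poles of $W(x,y)$ are divisible by $m$.

Let $K$ be a field. Let $\VV$ be a non-empty set of surjective valuations $K^*\to\ZZ$ such that every element of $K^*$ is a unit at all but finitely many $\nu\in\VV$. By the approximation theorem, the values of an element of $K^*$ at finitely many valuations from $\VV$ can be prescribed arbitrarily.

\begin{lemma}
\label{lemma:Euclid}
Every symbol of degree $m$ over $K$ can be written as $(x,y)_m$ so that for each $\nu\in\VV$ at least one of the numbers $\nu(x)$ and $\nu(y)$ is divisible by $m$.
\end{lemma}

\begin{proof}
We run the Euclidean algorithm at one valuation at a time. Start with any presentation $(x,y)_m$, and let $a_\nu,b_\nu\in\{0,\ldots,m-1\}$ be the remainders of $\nu(x)$ and $\nu(y)$ modulo $m$. Call $\nu$ \emph{bad} if $a_\nu b_\nu\neq 0$. We argue by induction on the sum of $a_\nu+b_\nu$ over the finitely many bad valuations.

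Let $\mu$ be bad. Since the symbol is skew-symmetric, we may assume that $a_\mu\le b_\mu$. Choose $h\in K^*$ such that the element $q=h^m/x$ satisfies $\mu(q)<0$, and $\nu(q)>0$ for all $\nu\neq\mu$ with $a_\nu\neq 0$. Then
$$
(x,1-q)_m=-(q,1-q)_m=0,
$$
so we can replace $y$ by $y(1-q)$. This replaces $b_\mu$ by $b_\mu-a_\mu$, and does not change $b_\nu$ for the other $\nu$ with $a_\nu\neq 0$. The valuations with $a_\nu=0$ do not become bad, because $x$ is unchanged. Hence the sum decreases.
\end{proof}

\begin{proposition}
\label{proposition:symbol}
Every symbol of degree $m$ over $K$ can be written as $(x,y)_m$ so that $w=W(x,y)$ is not in $\CC$, and for each $\nu\in\VV$ the number $\nu(w)$ is non-negative or divisible by $m$.
\end{proposition}

\begin{proof}
Take $x$ and $y$ as in Lemma~\ref{lemma:Euclid}. Let $\Sigma\subset\VV$ be a finite non-empty set outside of which both $\nu(x)$ and $\nu(y)$ are divisible by $m$. Write $\Sigma=\Sigma_1\sqcup\Sigma_2$, where $m$ divides $\nu(x)$ for $\nu\in\Sigma_1$, and $m$ divides $\nu(y)$ for $\nu\in\Sigma_2$. For $i=1,2$, choose $h_i\in K^*$ with poles of sufficiently large order at $\Sigma_i$ which is a unit at $\Sigma\setminus\Sigma_i$. Replace $x$ by $xh_1^m$ and $y$ by $yh_2^m$. This does not change the symbol. Set
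$$
d_\nu=\min\big\{\nu(x),\,\nu(y),\,-\nu(x)-\nu(y)\big\}.
$$
One has $d_\nu=\nu(x)<0$ for $\nu\in\Sigma_1$, and $d_\nu=\nu(y)<0$ for $\nu\in\Sigma_2$. Therefore $d_\nu$ is divisible by $m$ for every $\nu\in\VV$.

It remains to avoid cancellation. Multiplying $x$ by $\gamma\in\CC^*$ changes neither the symbol nor the numbers $d_\nu$. For a fixed $\nu$, the coefficient of order $d_\nu$ in
$$
W(\gamma x,y)=\gamma x+y+\gamma^{-1}(xy)^{-1}
$$
is a non-zero Laurent polynomial in $\gamma$ over the residue field of $\nu$. Thus for a general $\gamma$ one has $\nu(W(\gamma x,y))=d_\nu$ at each of the finitely many $\nu$ with $d_\nu<0$. At the remaining valuations $W(\gamma x,y)$ has no poles. It is not constant, since it has a pole at every $\nu\in\Sigma$.
\end{proof}

\section{Extensions}
\label{section:extensions}

In this section we introduce a class of actions which is stable under the group-theoretic operations that we need.

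\begin{definition}
A faithful action of a finite group $G$ on a good field $R$ is \emph{admissible} if $R$ has a $\sigma$-arc for every $\sigma\in G$. We denote by $d(G)$ the least transcendence degree over $\CC$ of a field with an admissible action of $G$, and set $d(G)=\infty$ if there is no such field.
\end{definition}

For instance, the action of a cyclic group on $\PP^1$ by rotations is admissible by Lemma~\ref{lemma:arc}.

\begin{lemma}
\label{lemma:closure}
The following assertions hold.
\begin{itemize}
\item[(i)] If $H$ is a subgroup or a quotient of $G$, then $d(H)\le d(G)$.
\item[(ii)] One has $d(G_1\times G_2)\le d(G_1)+d(G_2)$.
\end{itemize}
\end{lemma}

\begin{proof}
The case of a subgroup is obvious. Let $G$ act admissibly on $R$, and let $N\subset G$ be a normal subgroup. Choose a manifold $Y$ with function field $R$ on which $G$ acts regularly. By Lemma~\ref{lemma:arc}, every element of $N$ has a fixed point on $Y$. Hence the field $R^N$ is good by Theorem~\ref{theorem:pi1}(iii) and Lemma~\ref{lemma:basic}(i). The group $G/N$ acts faithfully on $R^N$, and the required arcs are obtained by restriction. This proves (i). Assertion (ii) follows from Lemmas~\ref{lemma:basic}(ii) and~\ref{lemma:arc}.
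\end{proof}

Let $G$ act faithfully on a field $R$. A central extension
\begin{equation}
\label{eq:extension}
1\to\mumu_m\to\tilde G\to G\to 1
\end{equation}
has a class in $H^2(G,\mumu_m)$. We call its image in $H^2(G,R^*)\subset\Br(R^G)$ the \emph{Brauer class} of the extension.

\begin{proposition}
\label{proposition:extension}
Let $G$ act admissibly on a field $R$ of transcendence degree $n$. Suppose that the Brauer class $\alpha$ of the extension~\eqref{eq:extension} is a sum of $s$ symbols of some degree $M$. Then $d(\tilde G)\le n+s+1$.
\end{proposition}

\begin{proof}
Set $K=R^G$. Choose a manifold $Y$ with function field $R$, and a $\sigma$-arc $\iota_\sigma$ for every $\sigma\in G$. Restrict to $K$ the valuations of all prime divisors of $Y$ and the valuations $\ord\circ\,\iota_\sigma$. Each restriction is a positive integer multiple of a surjective valuation $K^*\to\ZZ$. Let $\VV$ be the set of these surjective valuations. Apply Proposition~\ref{proposition:symbol} to $\VV$ and to each of the $s$ symbols. We obtain functions $w_1,\ldots,w_s\in K$. Set
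$$
P=T_M(w_1)\times\ldots\times T_M(w_s),\qquad K'=K(P),\qquad R'=R\otimes_K K'.
$$
Since $P$ is geometrically integral over $K$, the algebra $R'$ is a field. The group $G$ acts on it faithfully with fixed field $K'$. By Proposition~\ref{proposition:fibration}, the field $R'$ is good. By Proposition~\ref{proposition:curve}(i), the class $\alpha$ vanishes in $\Br(K')$.

Let us check that the action of $G$ on $R'$ is admissible. Fix $\sigma\in G$, and regard $K$ as a subfield of $\CC((t))$ via $\iota_\sigma$. By Proposition~\ref{proposition:curve}(ii), the variety $P$ has a $\CC((t))$-point. Choose an \'etale morphism to $\mathbb A^s_K$ from an open subset of $P$ containing this point. By Hensel's lemma, all points of $\mathbb A^s(\CC((t)))$ close enough to its image lift to $P$. Among them there is one whose coordinates are algebraically independent over $K$. Its lift gives a $K$-embedding $K'\to\CC((t))$. Together with $\iota_\sigma$ it defines a $\sigma$-arc of $R'$.

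Since the class of~\eqref{eq:extension} vanishes in $H^2(G,R'^*)$, the inflation-restriction sequence provides a $1$-cocycle $g\mapsto c_g$ on $\tilde G$ with values in $R'^*$ whose restriction to $\mumu_m$ is the inclusion $\mumu_m\subset\CC^*$. The formula $g(z)=c_gz$ defines a faithful action of $\tilde G$ on the good field $R'(z)$, which has transcendence degree $n+s+1$.

Finally, let $g\in\tilde G$ have image $\sigma\in G$, and let $\iota$ be a $\sigma$-arc of $R'$. If $e$ is the order of $g$, then $\iota(R')\subset\CC((t^{1/e}))$. The norm of $\iota(c_g)$ from this field to $\CC((t))$ equals $\iota(c_{g^e})=1$. By Hilbert's Theorem~90, there is a non-zero $\xi\in\CC((t^{1/e}))$ with $\tau(\xi)=\iota(c_g)\xi$. Multiplying $\xi$ by a suitable element of $\CC((t))$, we may assume that it is transcendental over $\iota(R')$. Then $z\mapsto\xi$ extends $\iota$ to a $g$-arc of $R'(z)$.
\end{proof}

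\section{Metabelian groups}
\label{section:metabelian}

In this section we bound $d(G)$ for metabelian nilpotent groups. We start with one family of examples. For $k\ge 1$, set
$$
\Phi_k=\big(\ZZ[\varepsilon]/(\varepsilon^k)\big)\rtimes\ZZ,
$$
where the generator of $\ZZ$ acts by multiplication by $1+\varepsilon$. Let $m$ be a positive integer, and set $V_k=(\ZZ/m\ZZ)[\varepsilon]/(\varepsilon^k)$. If $M$ is a positive integer with $(1+\varepsilon)^M=1$ in $V_k$, then $\Phi_k$ has a finite quotient
$$
\Phi_k(m,M)=V_k\rtimes\ZZ/M\ZZ.
$$

\begin{lemma}
\label{lemma:filiform}
One has $d(\Phi_k(m,M))\le 2k$.
\end{lemma}

\begin{proof}
For $k=1$ the group is a product of two cyclic groups, and Lemma~\ref{lemma:closure}(ii) applies. Let $k\ge 2$, and suppose that $G=\Phi_{k-1}(m,M)$ acts admissibly on a field $R$ of transcendence degree at most $2k-2$. The group $\Phi_k(m,M)$ is a central extension of $G$ by $\varepsilon^{k-1}V_k\cong\mumu_m$. Let $\alpha\in\Br(R^G)$ be its Brauer class.

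The preimage of the subgroup $V_{k-1}\subset G$ is the abelian group $V_k$, and the character $\mumu_m\subset\CC^*$ extends to $V_k$. Hence the class of the extension vanishes in $H^2(V_{k-1},\CC^*)$. This means that $\alpha$ is split by the field $R^{V_{k-1}}$, which is a cyclic extension of $R^G$ of degree $M$. Thus $\alpha$ is a single symbol of degree $M$, and the assertion follows from Proposition~\ref{proposition:extension}.
\end{proof}

The general case is reduced to this one by means of the Magnus embedding.

\begin{lemma}
\label{lemma:Magnus}
For all positive integers $r$ and $c$ there are positive integers $k$ and $s$ with the following property. Every finite metabelian nilpotent group $G$ of class at most $c$ generated by $r$ elements is a quotient of a subgroup of $\Phi_k(m,M)^s$ for some $m$ and $M$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the free metabelian group of rank $r$. Let $A\cong\ZZ^r$ be its abelianization, with basis $a_1,\ldots,a_r$, and let $I\subset\ZZ[A]$ be the augmentation ideal. By \cite{Magnus}, there is an embedding $\Gamma\subset\ZZ[A]^r\rtimes A$ compatible with the projections to $A$. The commutator subgroup $B=\Gamma\cap\ZZ[A]^r$ of $\Gamma$ is a $\ZZ[A]$-submodule, and the $(c+1)$-th term of the lower central series of $\Gamma$ is $I^{c-1}B$. By the Artin--Rees lemma, there is an integer $k\ge 1$ depending only on $r$ and $c$ such that
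\begin{equation}
\label{eq:AR}
B\cap I^k\ZZ[A]^r\subset I^{c-1}B.
\end{equation}

Each $l=(l_1,\ldots,l_r)\in\{0,\ldots,k\}^r$ defines a homomorphism $A\to\ZZ$, $a_i\mapsto l_i$, and a ring homomorphism
$$
\ZZ[A]/I^k\to\ZZ[\varepsilon]/(\varepsilon^k),\qquad a_i\mapsto(1+\varepsilon)^{l_i}.
$$
Write a non-zero element of $\ZZ[A]/I^k$ as a polynomial of degree less than $k$ in $a_1-1,\ldots,a_r-1$. If its lowest homogeneous part $f$ has degree $e$, then its image is $f(l)\varepsilon^e$ modulo $\varepsilon^{e+1}$. A non-zero polynomial of degree at most $k$ cannot vanish on $\{0,\ldots,k\}^r$, so this image is non-zero for some $l$. Using all $l$ and all $r$ coordinates on $\ZZ[A]^r$, we obtain a homomorphism
$$
\ZZ[A]^r\rtimes A\to\Phi_k^s,\qquad s=r(k+1)^r,
$$
with kernel $I^k\ZZ[A]^r$. Let $H\subset\Phi_k^s$ be the image of $\Gamma$. By~\eqref{eq:AR}, any surjection $\Gamma\to G$ factors through $H$. Write $G=H/N$.

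The group $\Phi_k^s$ is finitely generated and nilpotent. By Mal'cev's theorem, all its subgroups are closed in the profinite topology, see e.g.~\cite{Segal}. Since $N$ has finite index in $H$, there is a normal subgroup $Q\subset\Phi_k^s$ of finite index such that $Q\cap H\subset N$. Let $m$ be the index of $Q$, and let $M$ be a multiple of $m$ with $(1+\varepsilon)^M=1$ in $V_k$. The kernel of $\Phi_k^s\to\Phi_k(m,M)^s$ is generated by $m$-th powers, so it is contained in $Q$. Hence $G$ is a quotient of the image of $H$ in $\Phi_k(m,M)^s$.
\end{proof}

\section{Free actions}
\label{section:free}

In this section we pass from faithful actions to free ones. Here we use the fact that the curves $T_m(w)$ fail to have points over certain fields of Laurent series.

\begin{proposition}
\label{proposition:free}
Let $G$ be a finite group acting faithfully on a good field $R$ of transcendence degree $n$. Then $G$ is the fundamental group of a special manifold of dimension $n(n+1)$.
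\end{proposition}

\begin{proof}
Set $K=R^G$ and $m=|G|$. Let $Y_0$ be a manifold with function field $R$ on which $G$ acts regularly. The differentials of a transcendence basis of $K$ define an equivariant rational section of the bundle of complete flags in $\Omega^1_{Y_0}$. Let $Y$ be an equivariant resolution of the closure of this section. The pull-back of $\Omega^1_{Y_0}$ to $Y$ has an invariant filtration whose quotients are $G$-linearized line bundles $L_1,\ldots,L_n$. A non-trivial automorphism of finite order acts on the cotangent space at any of its fixed points by a non-trivial semisimple operator. Hence the following property holds:
\begin{itemize}
\item[$(*)$] if $\sigma\in G\setminus\{1\}$ fixes $y\in Y$, then $\sigma$ acts non-trivially on the fiber at $y$ of some $L_i$.
\end{itemize}

Let $\pi\colon Y\to Y/G$ be the quotient morphism. All stabilizers act trivially on the fibers of $L_i^{\otimes m}$, so this bundle descends to a line bundle $N_i$ on $Y/G$. The sheaf $(\pi_*L_i)^G$ is non-zero, because the action is generically free. Twisting $L_i$ by the pull-back of a sufficiently ample line bundle on $Y/G$ does not affect $(*)$. Thus we may assume that $N_i$ is very ample and that $L_i$ has a non-zero invariant section $s_i$.

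Let $D_i\subset Y/G$ be the zero locus of the section $s_i^m$ of $N_i$. It is non-empty of pure dimension $n-1$. Choose general sections $s_{i1},\ldots,s_{in}$ of $N_i$. They have no common zero on $D_i$, and none of them vanishes on a component of $D_i$. Set
$$
w_{ij}=s_{ij}/s_i^m\in K,\qquad 1\le i,j\le n.
$$
The divisor of poles of $w_{ij}$ on $Y$ is $m$ times the divisor of zeros of $s_i$. Let $K'$ be the function field of the product of the $n^2$ curves $T_m(w_{ij})$ over $K$, and set $R'=R\otimes_KK'$. By Proposition~\ref{proposition:fibration}, the field $R'$ is good. Let $Z$ be a manifold with function field $R'$ on which $G$ acts regularly. Its dimension is $n(n+1)$.

We claim that the action on $Z$ is free. Otherwise some $\sigma\in G$ of prime order $\ell$ has a fixed point, and by Lemma~\ref{lemma:arc} there is a $\sigma$-arc $\iota$ of $R'$. Its image lies in $\CC((t^{1/\ell}))$. Let $y\in Y$ be the center of its restriction to $R$, and choose $i$ as in $(*)$. Take a local generator of $L_i$ at $y$ which is an eigenvector of $\sigma$. With respect to this generator, $s_i$ is given by a function $f\in\OO_{Y,y}$ such that $\sigma(f)=\zeta f$ with $\zeta\neq 1$. Hence
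$$
\ord\iota(f)=a/\ell,
$$
where $a$ is a positive integer not divisible by $\ell$. In particular $\pi(y)\in D_i$, so that some $s_{ij}$ does not vanish at $\pi(y)$. Then
$$
\ord\iota(w_{ij})=-ma/\ell
$$
is negative and not divisible by $m$. On the other hand, $\iota$ maps $K'$ to $\CC((t))$, so the curve $T_m(\iota(w_{ij}))$ has a $\CC((t))$-point. This contradicts Proposition~\ref{proposition:curve}(ii).

Therefore $Z/G$ is a manifold with fundamental group $G$. It is special by Lemma~\ref{lemma:basic}(i).
\end{proof}

\section{Proof of the main results}
\label{section:proof}

In this section we deduce the theorems stated in the introduction. Note that the transcendence degree of a good field with a faithful action of $G$ can always be increased by adjoining invariant variables.

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Let $G_0\subset G$ be a subgroup as in the statement, and let $i\le j$ be its index. Take $k$ and $s$ from Lemma~\ref{lemma:Magnus}; they depend only on $r$ and $c$. By Lemmas~\ref{lemma:Magnus}, \ref{lemma:filiform}, and~\ref{lemma:closure}, one has $d(G_0)\le 2ks$. Thus $G_0$ acts faithfully on a simply connected special manifold $Y$ with $1\le\dim Y\le 2ks$.

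The group $G$ embeds into the wreath product $G_0^i\rtimes\mathfrak S_i$, where $\mathfrak S_i$ is the symmetric group. The latter acts faithfully on $Y^i$, which is simply connected and is special by Lemma~\ref{lemma:basic}(ii). Hence $G$ acts faithfully on a good field of transcendence degree $2ksj$. By Proposition~\ref{proposition:free}, we can take
$$
n(r,c,j)=2ksj(2ksj+1).
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:explicit}]
Since $p\ge c$, one has $(1+\varepsilon)^p=1$ in $(\ZZ/p\ZZ)[\varepsilon]/(\varepsilon^c)$, and $G\cong\Phi_c(p,p)$. Thus assertion (i) follows from Lemma~\ref{lemma:filiform}. Assertion (ii) follows from (i) and Proposition~\ref{proposition:free}.
\end{proof}

\begin{remark}
We did not try to minimize the dimensions in Theorems~\ref{theorem:main} and~\ref{theorem:explicit}(ii). Also, we do not know whether Theorem~\ref{theorem:main} holds without the word ``metabelian''. By Proposition~\ref{proposition:extension}, this would follow if the Brauer classes of the successive central extensions were sums of a bounded number of symbols. In Lemma~\ref{lemma:filiform} such a bound comes from an abelian normal subgroup with cyclic quotient, and we have no substitute for this argument for groups of derived length $3$ or more.
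\end{remark}

\begin{thebibliography}{99}

\bibitem{AA}
B.~Antieau, A.~Auel, \emph{Explicit descent on elliptic curves and splitting Brauer classes}, arXiv:2106.04291.

\bibitem{Armstrong}
M.~A.~Armstrong, \emph{The fundamental group of the orbit space of a discontinuous group}, Proc. Cambridge Philos. Soc. \textbf{64} (1968), 299--301.

\bibitem{Birkar}
C.~Birkar, \emph{Singularities of linear systems and boundedness of Fano varieties}, Ann. of Math. \textbf{193} (2021), 347--405.

\bibitem{Bogomolov}
F.~Bogomolov, \emph{Holomorphic tensors and vector bundles on projective varieties}, Math. USSR Izv. \textbf{13} (1979), 499--555.

\bibitem{BT}
F.~Bogomolov, Yu.~Tschinkel, \emph{Special elliptic fibrations}, arXiv:math/0303044.

\bibitem{Braun}
L.~Braun, \emph{The local fundamental group of a Kawamata log terminal singularity is finite}, Invent. Math. \textbf{226} (2021), 845--896.

\bibitem{BFMS}
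L.~Braun, S.~Filipazzi, J.~Moraga, R.~Svaldi, \emph{The Jordan property for local fundamental groups}, Geom. Topol. \textbf{26} (2022), 283--319.

\bibitem{CDY}
B.~Cadorel, Y.~Deng, K.~Yamanoi, \emph{Hyperbolicity and fundamental groups of complex quasi-projective varieties}, arXiv:2212.12225.

\bibitem{Campana}
F.~Campana, \emph{Orbifolds, special varieties and classification theory}, Ann. Inst. Fourier \textbf{54} (2004), 499--630.

\bibitem{CC}
F.~Campana, B.~Claudon, \emph{Abelianity conjecture for special threefolds}, arXiv:1107.0168.

\bibitem{CDHP}
J.~Cao, Y.~Deng, C.~Hacon, M.~P\u aun, \emph{Two-step nilpotent monodromy of local systems on special varieties}, arXiv:2603.14539.

\bibitem{FM}
R.~Friedman, J.~Morgan, \emph{Smooth four-manifolds and complex surfaces}, Springer, 1994.

\bibitem{GLM}
C.~Gachet, Z.~Liu, J.~Moraga, \emph{Fundamental groups of log Calabi--Yau surfaces}, arXiv:2312.03981.

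\bibitem{GS}
P.~Gille, T.~Szamuely, \emph{Central simple algebras and Galois cohomology}, Cambridge University Press, 2006.

\bibitem{Grothendieck}
A.~Grothendieck, \emph{Le groupe de Brauer III}, in: Dix expos\'es sur la cohomologie des sch\'emas, North-Holland, 1968, 88--188.

\bibitem{JL}
T.~Jiang, J.~Li, \emph{Virtual two-step nilpotency of the fundamental groups of special quasi-K\"ahler manifolds}, arXiv:2611.14283.

\bibitem{Kollar}
J.~Koll\'ar, \emph{Shafarevich maps and plurigenera of algebraic varieties}, Invent. Math. \textbf{113} (1993), 177--215.

\bibitem{Magnus}
W.~Magnus, \emph{On a theorem of Marshall Hall}, Ann. of Math. \textbf{40} (1939), 764--768.

\bibitem{Nori}
M.~Nori, \emph{Zariski's conjecture and related problems}, Ann. Sci. \'Ecole Norm. Sup. \textbf{16} (1983), 305--344.

\bibitem{OpenAI}
OpenAI, \emph{The abelianity conjecture for special compact K\"ahler manifolds}, preprint, 2026, \url{https://github.com/openai/math}.

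\bibitem{OpenAI-root}
OpenAI, \emph{A conditional abelianity theorem for special fourfold pairs with a half-weight divisor}, preprint, 2026, \url{https://github.com/openai/math}.

\bibitem{PS}
Yu.~Prokhorov, C.~Shramov, \emph{Jordan property for Cremona groups}, Amer. J. Math. \textbf{138} (2016), 403--418.

\bibitem{Segal}
D.~Segal, \emph{Polycyclic groups}, Cambridge University Press, 1983.

\bibitem{Zarhin}
Yu.~Zarhin, \emph{Theta groups and products of abelian and rational varieties}, Proc. Edinb. Math. Soc. \textbf{57} (2014), 299--304.

\end{thebibliography}

\end{document}
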